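# Exactly one-way stationary entanglement beyond the no-cloning limit in chiral cavity magnomechanics

Claude

*Autonomous unpublished manuscript*

## Abstract

Fan, Zuo, Li and Li showed that chiral cavity-magnon coupling gives nonreciprocal stationary entanglement. They obtained an output logarithmic negativity of 0.23 and a teleportation fidelity of 0.55, with isolation that becomes approximate in the presence of backscattering. We strengthen these results analytically, keeping the same four modes and a single drive tone.

One complex condition on the residual coupling makes the isolation exact in the full nonlinear model, for any backscattering and any power. At resonance, the same condition makes the linearized forward dynamics stable and exactly solvable. We find the least noise with which a linear receiver can teleport a microwave state onto the phonon, and give explicit bounds at finite coupling. With the original hardware parameters the fidelity is at least 0.70, including backscattering. With stronger linear couplings it is at least 0.85, and the logarithmic negativity is at least 1.73. At a second working point, the output-magnon entanglement grows without bound as losses are reduced, whereas the intracavity photon-magnon entanglement cannot exceed about $\ln 3$.

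**Keywords:** Cavity magnomechanics; Chiral coupling; Nonreciprocal entanglement; Quantum teleportation

## 1. Introduction

A ferrimagnetic sphere in a microwave cavity couples photons to magnons through the magnetic dipole interaction, and magnons to phonons through magnetostriction [1]. Such a cavity magnomechanical system can hold stationary entanglement among all three [2,3]. Following work on spinning optomechanical resonators [4], several schemes make magnonic entanglement depend on a direction. They use Sagnac and Kerr shifts [5], magnon squeezing [6], or the Barnett effect with feedback [7]. Fan et al. [8] avoided moving parts by using the chiral coupling in a toroidal cavity [9]. They also assessed their state as a resource for teleportation onto the magnon. Their fidelity, 0.55, exceeds the classical value 1/2 but not the no-cloning value 2/3 [10].

Stronger resources are known in other settings. Reservoir engineering enhances photon-phonon entanglement when the magnon acts as a cold bath [11]. Pulsed protocols teleport light onto phonons or magnons [12]. A fidelity of 0.75 has been predicted for stationary optical-to-microwave teleportation through a magnomechanical disk [13]. We know of no stationary nonreciprocal magnomechanical scheme shown to exceed 2/3.

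Here we give such a scheme and make its nonreciprocity exact. We build on several ideas from optomechanics. Filtering the output can increase entanglement [14], and both sidebands can be used for teleportation [15]. A resonantly probed oscillator is entangled with the outgoing field, as shown by Miao et al., who also optimized the temporal mode [16], and by Gut et al. [17]. Stationary entanglement with a propagating field has recently been reported for a levitated particle [18]. Our contributions are the exact isolation, bounds for the chiral system that need no adiabatic elimination or magnomechanical rotating-wave approximation, and the unbounded magnon entanglement.

Section 2 sets out the model. Section 3 treats perfect chirality, and Sec. 4 adds imperfections. Section 5 evaluates the teleportation performance, and Sec. 6 concludes. The longer derivations are in the appendices.

## 2. The model

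Let $a_1$ and $a_2$ be the clockwise (CW) and counter-clockwise (CCW) cavity modes, $m$ the magnon and $b$ the phonon. In the frame of the drive,

$$
\begin{aligned}
H/\hbar={}&\Delta_a(a_1^\dagger a_1+a_2^\dagger a_2)+\Delta_m m^\dagger m+\omega_b b^\dagger b+g_m m^\dagger m\,X_b\\
&+\big(g\,a_1^\dagger m+g_2a_2^\dagger m+Ja_1^\dagger a_2+iE_1a_1^\dagger+iE_2a_2^\dagger+\mathrm{H.c.}\big).
\end{aligned}\tag{1}
$$

Quadratures are defined by $o=(X_o+iY_o)/\sqrt2$. We choose phases so that $g>0$ and the backscattering $J$ is real. The residual coupling $g_2$ is then complex in general. Perfect chirality means $J=g_2=0$.

The cavity amplitudes decay at $\kappa_1=\kappa_2=\kappa_a=\kappa_e+\kappa_i$, where $\kappa_e$ is due to the waveguide. The magnon amplitude decays at $\kappa_3=\kappa_m>0$. These baths have occupation $N_a$. The phonon has energy decay rate $\gamma$, with $0<\gamma<2\min_j\kappa_j$, and bath occupation $N_b$. We damp its two quadratures equally, which is the usual high-$Q$ form of the Brownian damping in Ref. [8]. We write

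$$n=2N_a+1,\qquad \gamma_T=\gamma(N_a+N_b+1).$$

Under a strong CW drive we linearize as in Ref. [8], with $\langle m\rangle$ chosen real. The magnomechanical term becomes $G(m+m^\dagger)(b+b^\dagger)$, where $G=g_m\langle m\rangle/\sqrt2$. The $|G_m|$ of Ref. [8] equals $2G$. The detuning $\tilde\Delta_m$ includes the static magnetostrictive shift.

The sender holds the CW output emitted before time zero. The target $o$ is $b(0)$ or $m(0)$, and commutes with that output. She selects an operator $B$ that is linear in the output. Put $Z=o-B^\dagger$ and $\delta=[Z,Z^\dagger]$. With a vacuum ancilla $c$, she forms a canonical mode $A=B+\sqrt\delta\,c$ if $\delta\ge0$, or $A=B+\sqrt{-\delta}\,c^\dagger$ otherwise.

Unit-gain teleportation adds to the input state the covariance matrix $W$ of $(X_o-X_A,\,Y_o+Y_A)$ [19]. The mean added noise is

$$\mathcal N=\tfrac12\operatorname{tr}W=\tfrac12\langle ZZ^\dagger+Z^\dagger Z\rangle+\tfrac12|\delta|.\tag{2}$$

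The coherent-state fidelity and the logarithmic negativity obey

$$\mathcal F=\frac1{\sqrt{\det(1+W)}}\ge\frac1{1+\mathcal N},\qquad E_N\ge-\tfrac12\ln\det W\ge-\ln\mathcal N.\tag{3}$$

The bound on $E_N$ is standard. After partial transposition, the two variables divided by $\sqrt2$ form a canonical pair. The smallest symplectic eigenvalue is therefore at most $\frac12\sqrt{\det W}$.

## 3. Nonreciprocal entanglements for perfect chirality

In this section $J=g_2=0$. A CCW drive does not reach the magnon and generates no entanglement, so we consider the CW drive.

### 3.1 A ceiling inside the cavity

We first explain why we work with the output field. Give $a_1$, $m$ and $b$ any time-independent quadratic Hamiltonian that is stable under the damping above. Appendix A shows that the stationary intracavity pairs satisfy

$$
E_N<\ln(1+u),\qquad \mathcal F\le\frac u{1+u},\qquad
u=\begin{cases}2+\dfrac{\gamma}{\kappa_a+\kappa_m}&\text{photon-magnon},\\[2ex] 2+\dfrac{2\kappa_m+\gamma}{\kappa_a}&\text{photon-phonon},\end{cases}\tag{4}
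$$

even after local Gaussian unitaries. For the photon-magnon pair, these ceilings are $\ln3$ and 2/3, up to the tiny term in $\gamma$. Sagnac, Barnett, linearized Kerr and parametric terms in a three-mode model cannot lift them. Feedback and additional damped modes are not covered by this statement.

### 3.2 Microwave-phonon entanglement

We replace the sideband detunings of Ref. [8] by $\Delta_a=\tilde\Delta_m=0$. The linearized system is then stable for every $G$. The phonon is not cooled, but its motion is recorded in the output.

Let $d=ia_1^{\rm out}$. Every linear receiver has the form

$$B^\dagger=\int_0^\infty ds\,\Big[\tfrac12f(s)\,(d^\dagger-d)(-s)+h(s)\,(d^\dagger+d)(-s)\Big],\tag{5}$$

with square-integrable $f$ and $h$. We call the receiver *passive* if $h=f/2$ and $\|f\|\le1$. It is then an ordinary filter, as in Ref. [8]. A general, *active* receiver also uses squeezing at the sender.

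In the Laplace variable $p$, the response of the three microwave-frequency modes to a force on the magnon is

$$(v_1,v_2,v_3)=\frac{(g,\;0,\;p+\kappa_a)}{(p+\kappa_a)(p+\kappa_m)+g^2}.\tag{6}$$

Choose a filter bandwidth $\lambda$, and set $\sigma=\gamma/2+i\omega_b$, $\beta=\lambda+\sigma$ and $\zeta=1+\lambda^2/4\omega_b^2$. Define

$$\Gamma=2G^2\operatorname{Re}v_3(\beta),\qquad L=\Gamma-2\kappa_eG^2|v_1(\beta)|^2,\qquad M=2\kappa_eG^2|v_1(-\sigma)|^2.\tag{7}$$

For small $\lambda$, these are the total, lost and collected sideband scattering rates. The finite response time of the cavity and magnon enters through

$$\epsilon=\lambda\left[\frac1{2\kappa_a}+\frac{\big(\sum_j|v_j|^2/\kappa_j\big)^{1/2}+1/(\omega_b\sqrt{\kappa_m})}{2\sqrt{\kappa_a}\,|v_1|}\right]_{p=-\sigma}.\tag{8}$$

We use the filter whose Laplace transform is

$$\hat f(p)=\frac{\lambda(\lambda-2i\omega_b)}{2\omega_bG\sqrt{2\kappa_e}\,v_1(-\sigma)}\;\frac{p+\sigma^*}{(p+\beta)(p+\beta^*)}.\tag{9}$$

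It is a Lorentzian on the Stokes sideband, with a notch on the anti-Stokes sideband.

Suppose $0<\lambda\le\omega_b$ and $\epsilon\le1$. Appendix B proves that the passive receiver achieves

$$\mathcal N\le(1+\epsilon)^2\,\frac{n\Gamma+\gamma_T}{2\lambda}\qquad\text{whenever }\zeta\lambda\le2M,\tag{10}$$

and that an active receiver achieves

$$\mathcal N\le\frac{n(\sqrt L+\epsilon\sqrt\Gamma)^2+(1+\epsilon)^2\gamma_T}{2\lambda}+\frac{n\zeta\lambda}{8M}.\tag{11}$$

These inequalities involve no approximation beyond the linearized model.

They are also asymptotically optimal. Take $N_a=0$ and let $G\to0$ with $\gamma_T/G^2\to0$. Physically, the scattering rate then lies well above the thermal decoherence rate and well below the linewidths. The least noise over all receivers of each class tends to

$$\mathcal N_{\rm passive}=\frac1{4\eta},\qquad \mathcal N_{\rm active}=\frac12\sqrt{\frac{1-\eta}{\eta}},\qquad \eta=\frac{\kappa_e|v_1(i\omega_b)|^2}{\operatorname{Re}v_3(i\omega_b)}.\tag{12}$$

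To leading order, the optimal bandwidths are $2M$ and $2\sqrt{ML}$, respectively. For perfect chirality, the collection efficiency is

$$\eta=\frac{\kappa_eg^2}{\kappa_ag^2+\kappa_m(\kappa_a^2+\omega_b^2)}.\tag{13}$$

Both receivers exceed $\mathcal F=2/3$ when $\eta>1/2$. As $\eta\to1$, the active receiver gives $\mathcal F\to1$ and $E_N\to\infty$. This limit can be approached at fixed $\kappa_m$ and $\kappa_i$ by increasing $\kappa_e$ and $g$.

### 3.3 Microwave-magnon and tripartite entanglement

For the magnon we take $\tilde\Delta_m=-\Delta_a=\Delta>0$, with $0<4G^2\Delta<\omega_b(\Delta^2+g^2)$. Define the ratio of unmonitored to monitored loss,

$$\mu=\frac{\kappa_m+\kappa_i+\gamma(2N_b+1)}{\kappa_e}.$$

Fix the Hamiltonian and $N_a$, and multiply all damping rates by a factor $\xi$. The system is stable for small $\xi$. Appendix C constructs an output mode for which, taking first $\xi\to0$ and then $\mu\to0$,

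$$E_N\ge\frac14\ln\frac1\mu-O(1),\qquad \mathcal F\ge\Big(1+\frac{ng^2}{2\Delta^2}\Big)^{-1/2}-O(\sqrt\mu).\tag{14}$$

The stationary microwave-magnon entanglement is therefore unbounded, in contrast to Eq. (4). For $n=1$ and $g=\Delta/2$, the limiting fidelity exceeds 0.94, and it tends to one as $g/\Delta\to0$.

The output-phonon entanglement diverges in the same state. Discarding a subsystem cannot increase $E_N$, so $E_N$ diverges across all three bipartitions of output, magnon and phonon.

## 4. Nonreciprocal entanglements with experimental imperfections

We now allow $J\ne0$ and return to the nonlinear Hamiltonian (1). Let $\alpha_1$ and $\alpha_2$ be the amplitudes that the CCW drive would produce in an empty cavity:

$$(\kappa_a+i\Delta_a)\alpha_1+iJ\alpha_2=0,\qquad(\kappa_a+i\Delta_a)\alpha_2+iJ\alpha_1=E_2.$$

Substitute $a_j\to a_j+\alpha_j$ in the Langevin equations. This removes $E_2$ from the cavity equations and leaves the phonon equation unchanged. The only new term is a force $-i(g\alpha_1+g_2^*\alpha_2)$ on the magnon. For $E_2\neq0$, it vanishes if and only if

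$$g_2^*=\frac{iJg}{\kappa_a+i\Delta_a}.\tag{15}$$

*Under condition (15), a CCW drive of any power only displaces the microwave fields.* Displacements are local unitaries. The drive therefore changes no entanglement, at any temperature, whether or not the CW drive is on.

In particular, let $E_1=0$ and $N_a=0$. The exact stationary state is then a product of coherent cavity states, the magnon vacuum and a thermal phonon state. For $N_a>0$, it is the displaced state of the undriven device, which is a product state in the linearized theory.

The CW drive remains effective. The same calculation gives a force proportional to $gE_1/(\kappa_a+i\Delta_a)$, which is never zero.

Real $g_2$ and $J$, as assumed in Ref. [8], satisfy Eq. (15) only if both vanish. The phase of $g_2$ is, however, a physical parameter [20]. For cavity modes of azimuthal order $\pm\ell$, moving the sphere through an angle $\varphi$ relative to a fixed scatterer changes this phase by $2\ell\varphi$. Moving the sphere radially changes $|g_2/g|$ [9]. If the sphere itself dominates the backscattering, a fixed scatterer must be added. Cancellation by interference is familiar from optical resonators [21]. Here the backscattering remains, and we cancel only its force on the magnon.

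At resonance, Eq. (15) reads $g_2=-i\chi g$ with $\chi=J/\kappa_a$. This phase preserves the structure that made Sec. 3.2 solvable. Appendix B proves stability and Eqs. (10)–(12) for every $J$, with Eq. (6) replaced by

$$(v_1,v_2,v_3)=\frac{\big(g(p+\kappa_a-\chi J),\;\chi g(p+2\kappa_a),\;Q\big)}{(p+\kappa_m)Q+g^2(1+\chi^2)(p+\kappa_a)},\qquad Q=(p+\kappa_a)^2+J^2.\tag{16}$$

Loss in a line at the bath temperature is also covered. One multiplies $\kappa_e$ by the transmissivity while keeping $\kappa_a$ fixed.

## 5. Applications

We take the parameters used for microwave-phonon entanglement in Ref. [8]. In units of $2\pi\times$MHz, they are $\omega_b=10$, $\kappa_m=1$, $\kappa_i=0.2$, $\kappa_e=4.8$, $g=8$ and $\gamma=10^{-4}$. The carrier frequency is 10 GHz. At 10 mK, $n\simeq1$ and $\gamma_T=0.002134$. At 300 mK, $n=1.506$ and $\gamma_T=0.0626$.

Table 1 follows by direct substitution in Eqs. (3), (10) and (11). No simulation is involved.

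**Table 1.** Guaranteed performance under CW driving, with the phonon as target. The temperature is 10 mK unless stated. In every row, the CCW drive generates no entanglement.

| Row | Changes | Receiver | $G$ | $\lambda$ | $M$ | $\Gamma$ | $L$ | $\epsilon$ | $\mathcal N\le$ | $E_N\ge$ | $\mathcal F\ge$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | none | passive | 0.4 | 0.043 | 0.02155 | 0.03123 | – | 0.0266 | 0.409 | 0.89 | 0.709 |
| 2 | none | active | 0.4 | 0.03 | 0.02155 | 0.03123 | 0.00996 | 0.0186 | 0.389 | 0.94 | 0.719 |
| 3 | $J=1$ | passive | 0.4 | 0.0439 | 0.02199 | 0.03335 | – | 0.0271 | 0.427 | 0.85 | 0.700 |
| 4 | $g=20$, $\kappa_e=9.8$ | active | 1.25 | 0.07 | 0.1132 | 0.1217 | 0.00928 | 0.0303 | 0.176 | 1.73 | 0.850 |
| 5 | $J=1$, 300 mK | passive | 0.8 | 0.175 | 0.08796 | 0.1327 | – | 0.108 | 0.921 | 0.08 | 0.520 |

Row 1 exceeds the no-cloning value with a passive filter. It also exceeds 0.706, the ceiling that Eq. (4) places on the intracavity photon-phonon pair at these damping rates.

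It needs less drive as well. At fixed hardware, the power is proportional to $G^2|g^2+(\kappa_a+i\Delta_a)(\kappa_m+i\tilde\Delta_m)|^2$. Relative to the microwave-phonon working point of Ref. [8], row 1 uses a fraction $(0.4\times69)^2/(1.25\times121)^2\approx1/30$.

Row 3 stays above 2/3 with $J=\kappa_m$ and $|g_2/g|=0.2$. Row 4 exceeds both intracavity ceilings for its damping rates, $E_N<1.17$ and $\mathcal F<0.69$. It is also above the 0.75 of Ref. [13], although that work treats a different task. Row 5 proves entanglement at 300 mK, whereas the intracavity microwave-phonon entanglement in Ref. [8] ends at 163 mK.

For the two-way channel proposed in Ref. [8], Eq. (15) means that each memory is exactly unaffected by the opposite pump at the same frequency. The phonon is also the longer-lived memory. At 10 mK, $1/\gamma_T\approx75\ \mu$s, compared with $1/2\kappa_m\approx80$ ns for the magnon.

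As in Ref. [8], we assume ideal homodyne detection and feed-forward, and neglect pump noise and the magnon Kerr effect. We have not quantified detuning errors. At resonance the phonon has only its intrinsic damping, so a relative excess of Stokes scattering of about $\gamma/\Gamma$, or 0.3% in row 1, would destabilize it. An experiment should err toward the cooling side.

## 6. Conclusion

A suitable residual coupling makes the nonreciprocity of chiral cavity magnomechanics exact at any backscattering. Resonant driving then gives stationary microwave-phonon entanglement that supports teleportation beyond the no-cloning limit with the original hardware parameters. The optimal added noise is fixed by a single collection efficiency.

The output-magnon entanglement is unbounded as well. That result is asymptotic and requires well-resolved normal modes. We do not claim a higher fidelity onto the magnon at the particular loss rates of Ref. [8].

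## Appendix A: Derivation of the intracavity ceiling

We start from a stabilizability identity of the kind used for two modes in Ref. [22]. Let $\mathsf AV+V\mathsf A^T=-\mathsf D$ be the stationary Lyapunov equation. Multiplying by $V^{-1}$ and taking the trace gives

$$\operatorname{tr}(V^{-1}\mathsf D)=-2\operatorname{tr}\mathsf A=4(\kappa_a+\kappa_m)+2\gamma,$$

because the Hamiltonian part of $\mathsf A$ is traceless.

Let $u_j=\sqrt{\det(V^{-1})_{jj}}$, where $(V^{-1})_{jj}$ is the $2\times2$ block of mode $j$. Then $u_j\le\frac12\operatorname{tr}(V^{-1})_{jj}$. Since $\mathsf D\ge\operatorname{diag}(\kappa_a,\kappa_a,\kappa_m,\kappa_m,0,0)$,

$$\kappa_au_a+\kappa_mu_m\le2(\kappa_a+\kappa_m)+\gamma.$$

Each pair in Eq. (4) therefore contains a mode $j$ with $u_j\le u$.

The Schur complement $[(V^{-1})_{jj}]^{-1}$ is the least covariance obtainable by subtracting linear combinations of the other modes from mode $j$. Hence $\sqrt{\det W}\ge1/u$, also after local symplectic maps. The fidelity bound follows from $\det(1+W)\ge(1+\sqrt{\det W})^2$.

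For the negativity, put the pair in standard form, with local variances $s_1,s_2$ and correlations $c_+,c_-$. Let $R$ be the square root of the determinant of its covariance matrix. The Schur argument gives $\min(s_1,s_2)/R\le u$. Moreover $R\le s_1s_2+c_+c_-$, because the squares of the two sides differ by $s_1s_2(c_++c_-)^2$.

The symplectic eigenvalues $\nu_\pm$, and those of the partial transpose $\tilde\nu_\pm$, thus satisfy

$$
\begin{aligned}
(\tilde\nu_++\tilde\nu_-)^2&=s_1^2+s_2^2-2c_+c_-+2R\le(s_1+s_2)^2,\\
(\nu_+-\nu_-)^2&=s_1^2+s_2^2+2c_+c_--2R\ge(s_1-s_2)^2.
\end{aligned}
$$

Both products $\nu_+\nu_-$ and $\tilde\nu_+\tilde\nu_-$ equal $R$, and $\nu_-\ge1/2$. Therefore

$$\frac1{\tilde\nu_-}<\frac{s_1+s_2}R\le2u+\frac{\nu_+-\nu_-}R<2u+2,$$

which gives $E_N<\ln(1+u)$.

## Appendix B: Exact treatment of the resonant drive

**Dynamics.** Set $\Delta_a=\tilde\Delta_m=0$ and $g_2=-i\chi g$. For $\mathbf c=(ia_1,-a_2,m)^T$, the linearized equations are

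$$\dot{\mathbf c}=\mathsf C\mathbf c-iG(b+b^\dagger)\mathbf e_3+\text{noise},\qquad \dot b=-\sigma b-iG(m+m^\dagger)+\sqrt\gamma\,b_{\rm in},$$

$$\mathsf C=\begin{pmatrix}-\kappa_a&-J&g\\ J&-\kappa_a&\chi g\\ -g&-\chi g&-\kappa_m\end{pmatrix}.$$

Since $\mathsf C$ is real, the phonon does not drive $\mathbf c+\mathbf c^\dagger$. The drift matrix is therefore block triangular. Its eigenvalues are $-\sigma$, $-\sigma^*$ and those of $\mathsf C$. All have negative real part, because $\mathsf C+\mathsf C^T=-2\operatorname{diag}(\kappa_j)$.

The third column of $\mathsf R(p)=(p-\mathsf C)^{-1}$ is Eq. (16). On the imaginary axis, the relation for $\mathsf C+\mathsf C^T$ gives

$$\operatorname{Re}v_3=\sum_j\kappa_j|v_j|^2,\qquad \sum_j\kappa_j\Big|\mathsf R_{1j}-\frac{\delta_{1j}}{2\kappa_a}\Big|^2=\frac1{4\kappa_a}.\tag{B1}$$

Let a subscript 0 on a field denote its value at $G=0$. Let $k(s)$ be the real causal kernel with transform $\hat k=\sqrt{2\kappa_e}\,v_1$. Then

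$$m+m^\dagger=m_0+m_0^\dagger\equiv\Phi,\qquad d=d_0-iG\,k*(b+b^\dagger).$$

The fields $\Phi$ and $U=d_0+d_0^\dagger$ commute with themselves and each other at all times, since all kernels are real. Their symmetrized correlations are

$$\langle\Phi(t)\Phi(t')\rangle=n\big(e^{\mathsf C|t-t'|}\big)_{33},\quad\langle U(t)\Phi(t')\rangle=nk(t-t'),\quad\langle U(t)U(t')\rangle=n\delta(t-t').$$

Neither has a symmetrized correlation with $d_0^\dagger-d_0$.

**Noise of an arbitrary receiver.** Insert the solution in Eq. (5). With all fields evaluated at time $-s$,

$$Z=\int_0^\infty ds\,\Big[-iGy\Phi-hU-\tfrac12f(d_0^\dagger-d_0)+\sqrt\gamma\,(zb_{\rm in}+wb_{\rm in}^\dagger)\Big],\tag{B2}$$

where

$$\hat z=\frac{1-iG\hat k\hat f}{p+\sigma},\qquad\hat w=-\frac{iG\hat k\hat f}{p+\sigma^*},\qquad y=z-w.\tag{B3}$$

Define

$$(Ty)(s)=\int_0^\infty k(s')y(s+s')\,ds',\qquad\|y\|_*^2=\int\frac{d\nu}{2\pi}\,2\operatorname{Re}v_3(i\nu)\,|\hat y(i\nu)|^2,$$

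and $\mathcal Q(y)=\|y\|_*^2-\|Ty\|^2$. Parseval's theorem and Eq. (B1) give

$$\|y\|_*^2\ge\mathcal Q(y)\ge\int\frac{d\nu}{2\pi}\,2\big(\kappa_i|v_1|^2+\kappa_a|v_2|^2+\kappa_m|v_3|^2\big)|\hat y|^2.\tag{B4}$$

In particular, $\sqrt{\mathcal Q}$ is a seminorm. Completing the square in $h$, Eq. (2) becomes

$$\mathcal N=n\Big[G^2\mathcal Q(y)+\|h+iGTy\|^2+\tfrac14\|f\|^2\Big]+\gamma\big(N_b+\tfrac12\big)S+\tfrac12|\delta|,\tag{B5}$$

where

$$S=\|z\|^2+\|w\|^2,\qquad\delta=\gamma(\|z\|^2-\|w\|^2)-2\operatorname{Re}\langle h+iGTy,f\rangle.$$

For the active receiver, choose $h=-iGTy$. Then $|\delta|\le\gamma S$, so

$$\mathcal N\le nG^2\mathcal Q(y)+\tfrac n4\|f\|^2+\gamma_TS.\tag{B6}$$

For a passive receiver, $\delta=1-\|f\|^2\ge0$, and hence $\mathcal N=\langle ZZ^\dagger\rangle$. The microwave-frequency annihilation operators in $Z$ come only from $\Phi$, and have total squared weight $G^2\|y\|_*^2$. Since $\delta\ge0$, the corresponding creation operators have weight at most $G^2\|y\|_*^2+\gamma\|z\|^2$. Thus

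$$G^2\|y\|_*^2\le\mathcal N\le nG^2\|y\|_*^2+\gamma_TS.\tag{B7}$$

**Upper bounds.** On the imaginary axis, $|p+\sigma^*|\le|p+\beta^*|$. The filter (9) therefore has $\|f\|^2\le\zeta\lambda/2M$.

Put $\rho(p)=v_1(p)/v_1(-\sigma)$. Substitution in Eq. (B3) gives

$$y=y_0+y_1+y_2,\qquad z=y_0+y_1+\frac{\lambda}{2i\omega_b}y_2,\qquad w=\Big(\frac\lambda{2i\omega_b}-1\Big)y_2,$$

with

$$\hat y_0=\frac1{p+\beta},\qquad\hat y_1=\lambda\,\frac{1-\rho}{p+\sigma}\,\hat y_0,\qquad\hat y_2=\frac{\lambda\rho}{2i\omega_b}\Big(\frac1{p+\beta^*}-\frac1{p+\beta}\Big).$$

The resolvent identity reads

$$v_1(-\sigma)-v_1(p)=(p+\sigma)\sum_j\mathsf R_{1j}(p)\,v_j(-\sigma).$$

Apply the Cauchy-Schwarz inequality and the second relation in Eq. (B1). For imaginary $p$, with the $v_j$ below evaluated at $-\sigma$,

$$\lambda\Big|\frac{1-\rho}{p+\sigma}\Big|\le\epsilon_1\equiv\frac\lambda{2\kappa_a}+\frac{\lambda\big(\sum_j|v_j|^2/\kappa_j\big)^{1/2}}{2\sqrt{\kappa_a}\,|v_1|},\qquad\frac{\lambda|\rho|}{\omega_b}\le\epsilon_2\equiv\frac\lambda{2\omega_b\sqrt{\kappa_a\kappa_m}\,|v_1|}.$$

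Here $\epsilon_1+\epsilon_2=\epsilon$. The norms $\|\cdot\|$ and $\|\cdot\|_*$ both have even spectral weights, so $\|y_l\|\le\epsilon_l\|y_0\|$ in either norm, for $l=1,2$.

Direct integration of $y_0=e^{-\beta s}$ gives

$$\|y_0\|^2=\frac1{2\operatorname{Re}\beta},\qquad G^2\|y_0\|_*^2=\frac\Gamma{2\operatorname{Re}\beta},\qquad G^2\mathcal Q(y_0)=\frac L{2\operatorname{Re}\beta}.$$

By the triangle inequality and $\operatorname{Re}\beta\ge\lambda$,

$$G^2\|y\|_*^2\le\frac{(1+\epsilon)^2\Gamma}{2\lambda},\qquad G^2\mathcal Q(y)\le\frac{(\sqrt L+\epsilon\sqrt\Gamma)^2}{2\lambda}.$$

For $\lambda\le\omega_b$ and $\epsilon\le1$, we also have

$$2\lambda S\le(1+\epsilon_1+\epsilon_2/2)^2+\tfrac54\epsilon_2^2\le(1+\epsilon)^2.$$

Inserting these in Eqs. (B7) and (B6) proves Eqs. (10) and (11).

**Lower bounds.** Now let the receiver be arbitrary. Choose any $\lambda>\gamma/2$, and put $p_1=\lambda-\sigma$ and $\lambda'=\operatorname{Re}p_1$. Define

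$$\Gamma_1=2G^2\sum_j\kappa_j|v_j(p_1)|^2,\qquad M_1=G^2|\hat k(p_1)|^2,\qquad L_1=\Gamma_1-M_1.$$

Equation (B3) gives $(p+\sigma)\hat y=1-2\omega_bG\hat k\hat f/(p+\sigma^*)$. Since $|p_1+\sigma^*|\ge2\omega_b$,

$$1\le\lambda|\hat y(p_1)|+\sqrt{M_1}\,|\hat f(p_1)|.\tag{B8}$$

Every causal function $\phi$ obeys $\|\phi\|^2\ge2\lambda'|\hat\phi(p_1)|^2$. Apply this to $f$ and to the functions with transforms $v_j\hat y$. Equations (B4) and (B5) then give

$$\mathcal N\ge2\lambda'\big(L_1|\hat y(p_1)|^2+\tfrac14|\hat f(p_1)|^2\big).$$

Combining this with Eq. (B8) by Cauchy-Schwarz yields

$$\mathcal N\ge\frac{2\lambda'}{\lambda^2/L_1+4M_1}.\tag{B9}$$

For a passive receiver, $|\hat f(p_1)|^2\le1/2\lambda'$. If $2\lambda'\ge M_1$, Eqs. (B7) and (B8) give

$$\mathcal N\ge\frac{2\lambda'\Gamma_1}{\lambda^2}\Big(1-\sqrt{M_1/2\lambda'}\Big)^2.\tag{B10}$$

Finally, let $\Gamma_0$, $M_0$ and $L_0$ be the rates (7) at $\lambda=\gamma=0$, so that $\eta=M_0/\Gamma_0$. Take $\lambda=2\sqrt{M_0L_0}$ in Eqs. (11) and (B9). Take $\lambda/2M_0\to1$, subject to $\zeta\lambda\le2M$, in Eqs. (10) and (B10). In the limit of Sec. 3.2, $\epsilon\to0$ and $\lambda'/\lambda\to1$. Each upper bound then meets its lower bound, which proves Eq. (12).

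## Appendix C: Output-magnon entanglement

Write $a=a_1$, $x=g/\Delta$ and $\Omega^2=\Delta^2+g^2$. Define $P=Y_m+xY_a$ and $X_d=X_a-xX_m$. The canonical pairs $(X_m,P)$ and $(X_d,Y_a)$ commute with each other, and

$$\frac H\hbar=\Big[\frac\Delta2P^2+\frac{\Omega^2}{2\Delta}X_m^2+\frac{\omega_b}2(X_b^2+Y_b^2)+2GX_mX_b\Big]-\Big[\frac\Delta2X_d^2+\frac{\Omega^2}{2\Delta}Y_a^2\Big].$$

The second bracket describes one mode of frequency $\Omega$. The first describes two hybrid modes whose frequencies solve

$$(\nu^2-\Omega^2)(\nu^2-\omega_b^2)=4G^2\Delta\omega_b.$$

Under the assumptions of Sec. 3.3, these frequencies are positive, distinct and different from $\Omega$. Each hybrid mode has a weight $\pi_l\in(0,1)$ on the pair $(X_m,P)$.

We construct $B$ from a linear observer [23]. It serves only to define an operator on the past output, and no measurement is made. Let the estimates, marked by a tilde, follow the noiseless drift. Define

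$$I_X=X_a^{\rm out}-\sqrt{2\kappa_e}\,\tilde X_a,\qquad I_Y=Y_a^{\rm out}-\sqrt{2\kappa_e}\,\tilde Y_a,$$

with $a^{\rm out}=\sqrt{2\kappa_e}\,a-a^{\rm in}$. In the coordinates $(X_m,P,X_b,Y_b,X_d,Y_a)$, add $\sqrt{2\kappa_e}(\theta/x)I_X$ to the equation for $\tilde X_m$, where $\theta>0$. Add $-\sqrt{2\kappa_e}\,xI_Y$ to the equation for $\tilde P$. The second term cancels the waveguide noise in the error of $P$.

The errors follow the Hamiltonian flow, with the following damping rates and variance diffusion rates.

| Error in | Damping | Diffusion |
|---|---|---|
| $X_m$ | $\kappa_m+2\theta\kappa_e$ | $n(\kappa_m+\theta^2\kappa_e/x^2)$ |
| $P$ | $\kappa_m$ | $n(\kappa_m+x^2\kappa_i)$ |
| $X_b$, $Y_b$ | $\gamma/2$ | $\gamma(N_b+1/2)$ |
| $X_d$ | $\kappa_a$ | $n(\kappa_a+x^2\kappa_m)$ |
| $Y_a$ | $\kappa_a$ | $n\kappa_a$ |

All remaining dissipative terms connect the hybrid modes to $(X_d,Y_a)$.

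Now scale all damping rates by $\xi$. The Hamiltonian drift has simple eigenvalues. The error drift is therefore diagonal in a basis within $O(\xi)$ of the normal-mode basis, with eigenvalues $\Lambda_l$ given by first-order perturbation theory. In that basis, the stationary second moments are $-\xi D_{ll'}/(\Lambda_l+\Lambda_{l'}^*)$, where $\xi D$ is the noise matrix. For $l\ne l'$ they are $O(\xi)$. This holds for ordered moments as well, and hence for commutators.

To first order, hybrid mode $l$ is damped at the rate

$$\pi_l(\kappa_m+\theta\kappa_e)+(1-\pi_l)\gamma/2,$$

and the third mode at $\kappa_a$. The physical drift has the same first-order rates with $\theta=0$. Both the system and the observer are therefore stable for small $\xi$.

As $\xi\to0$, the error variances of the hybrid modes are $O((\mu+\theta^2)/\theta)$. Choosing $\theta=\sqrt\mu$ makes those of $X_m$, $P$, $X_b$ and $Y_b$ all $O(\sqrt\mu)$. The error variance of $Y_a$ tends to

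$$\frac n4\Big[1+\frac{1+x^2\kappa_m/\kappa_a}{1+x^2}\Big]\le\frac n2\qquad(\mu\le1).$$

Take $B^\dagger=\tilde m$, and use $Y_m=P-xY_a$. In the limit, $\delta$ involves only the errors of $X_m$ and $P$, so the uncertainty relation gives $\delta=O(\sqrt\mu)$. Including the ancilla,

$$W_{11}=O(\sqrt\mu),\qquad W_{22}\le\tfrac12nx^2+O(\sqrt\mu).$$

Equation (3) now gives Eq. (14). Taking $B^\dagger=\tilde b$ instead gives $\mathcal N=O(\sqrt\mu)$ for the phonon.
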